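\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}

\newcommand{\cut}{\mathrm{cut}}
\newcommand{\uh}{\underline{h}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Tilted Cutwidth and Convergence in Coordination Games:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When the nodes of a network play a coordination game by noisy best response,
they eventually all adopt the risk-dominant strategy. Montanari and Saberi
expressed the exponential order of the waiting time through two graph
parameters, the tilted cutwidth and the tilted cut, each maximized over
induced subgraphs.

We give a short, self-contained proof of their theorem. It rests on one
identity for mean hitting times and one explicit family of vertex sets, and it
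uses no spectral theory, coupling or fixed point theorem. It also shows that
the two parameters agree on every graph, and it determines the waiting time up
to a factor that does not depend on the noise level.
\end{abstract}

\section{Introduction}

A better convention can take a long time to displace an established one,
because its first adopters pay for disagreeing with their neighbors. How does
the delay depend on the network?

Take three mutually adjacent players, each with a bias $h\in(0,1)$ towards the
new convention. Define the energy of a set of adopters as the number of
disagreeing pairs minus the total bias of the adopters. As the players switch
one by one, the energy takes the values $0$, $2-h$, $2-2h$, $-3h$. The delay is
governed by the initial climb: at inverse noise level $\beta$ it is of order
$e^{2\beta(2-h)}$. On a general graph there are many orders of adoption to
compare. Players may also switch back, and it is conceivable that temporary
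adopters open a lower route than any ordering does.

The main theorem of Montanari and Saberi \cite[Theorem 3.1]{MS08} says that,
for the worst initial state, orderings nevertheless give the correct exponent.
It also describes that exponent dually, by decreasing families of sets. Their
proof has three stages. The first relates the hitting time to an energy
barrier, through eigenvalue estimates and canonical paths. The second makes an
optimal path monotone, by an exchange argument with an auxiliary potential and
a two-case lemma. The third extracts a decreasing family from the principal
eigenvector, using a monotone coupling, Brouwer's theorem and a level-set
inequality.

Here the last two stages are replaced by one construction. Consider the sets
that can be reached by adding players while staying strictly below the height
of the best ordering, together with all their subsets. Submodularity shows in a
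few lines that every exit from this family is expensive. The family is
therefore both the dual certificate and a bottleneck for the dynamics, and
paths that go back and forth never have to be examined. The first stage is
replaced by summing the linear equations for the mean hitting time.

\vspace{0.4cm}
\noindent{\bf Related work}
\vspace{0.2cm}

\noindent
Ellison \cite{Ell93} showed that the interaction graph strongly affects
convergence times, and Blume \cite{Blu93} studied the logit rule used here. For
the general theory of energy barriers see \cite{OV05}. Upper bounds on mixing
times in terms of ordinary cutwidth appear in \cite{BKMP05,AFPPP12}. Later
versions of \cite{MS08} are \cite{MS09,MS10}; our numbering and comparisons
refer to \cite{MS08}. We know of no proof of the theorem other than that of its
authors.

Both of our tools have close precedents. In Lemma \ref{lem:family} we intersect
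a chain of sets with a minimizer of a submodular function. This uncrossing
technique comes from graph searching and path-width: see Bienstock and Seymour
\cite{BS91}, the blockage theorem of Bienstock, Robertson, Seymour and Thomas
\cite{BRST91}, and Diestel \cite{Die95}. It is the operation that Erde
\cite{Erd17} calls a down-shift, and related exchanges are used for linear
layouts by Tamaki \cite{Tam11} and Nagamochi \cite{Nag12}. The equality of
tilted cut and tilted cutwidth is best viewed as an analogue of the blockage
theorem.

Lemma \ref{lem:hitting} is a bottleneck estimate of a standard kind, and we
claim no novelty for it. Its proof adapts the level-set method of Lov\'asz and
Kannan \cite{LK99}; see also \cite{AR16}. It plays the role of the eigenvector
estimate \cite[Lemma E.1]{MS08}. Our contribution is a form of the uncrossing
argument that feeds directly into this estimate and so yields the whole
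theorem.

\section{Definitions}

Let $G=(V,E)$ be a graph with $n\ge1$ vertices, and let $\uh=(h_i)_{i\in V}$ be
real numbers. In the game these biases are non-negative, but we shall not need
this. Player $i$ holds a strategy $x_i\in\{+1,-1\}$ and revises it at the rings
of an independent rate-one Poisson clock. Under the \emph{Glauber}, or
\emph{logit}, rule with parameter $\beta\ge0$, the revised strategy equals $y$
with probability
\[
\Big(1+\exp\Big\{-2\beta y\Big(h_i+\sum_{j:\,ij\in E}x_j\Big)\Big\}\Big)^{-1}.
\]
This is the reversible asynchronous dynamics of \cite{MS08}.

We identify a configuration with the set $S=\{i:x_i=+1\}$. Write
$|S|_h=\sum_{i\in S}h_i$, and let $\cut(S,T)$ count the edges between disjoint
sets $S$ and $T$. The \emph{energy} and the \emph{weight} of $S$ are
\[
f(S)=\cut(S,V\setminus S)-|S|_h\,,\qquad \mu(S)=e^{-2\beta f(S)}.
\]
Up to an additive constant, $2f$ is the Ising Hamiltonian. The function $f$ is
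submodular, as one checks separately for each edge and each vertex:
\begin{equation}\label{eq:sub}
f(S\cap T)+f(S\cup T)\le f(S)+f(T).
\end{equation}

If $S$ and $S'$ differ in exactly one vertex, the process jumps from $S$ to
$S'$ at rate $q(S,S')=\mu(S')/(\mu(S)+\mu(S'))$. The \emph{conductance}
\begin{equation}\label{eq:cond}
c(S,S')=\mu(S)\,q(S,S')=\frac{1}{e^{2\beta f(S)}+e^{2\beta f(S')}}
\end{equation}
is thus symmetric. For all other pairs we set $q=c=0$.

Let $T_+$ be the first time the process is at $V$, and let $\prob^S$ and $\E^S$
refer to the process started at $S$. The \emph{typical hitting time} is
\[
\tau_+(G;\uh)=\max_{S\subseteq V}\;
\inf\big\{t\ge0:\ \prob^S\{T_+\ge t\}\le e^{-1}\big\}.
\]

\section{Main result}

A \emph{chain} from $A$ to $B$ is a sequence $A=S_0,S_1,\dots,S_r=B$, with
$r\ge0$, in which each step adds one vertex. A family $\Omega\subseteq2^V$ is
\emph{monotone} if it contains all subsets of its members. Its boundary
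$\partial\Omega$ consists of the pairs $(S,S\cup\{i\})$ whose first entry is in
$\Omega$ and whose second is not. The \emph{tilted cutwidth} and the
\emph{tilted cut} are\footnote{The maximum over $t$ includes $t=0$, so
$\Gamma\ge0$. The range ``$t\le n$'' in \cite{MS08} has to be read in this way:
for a single vertex with bias $h>0$ the exponent of $\tau_+$ is $0$, whereas
omitting $t=0$ would give $-h$.}
\[
\Gamma(G;\uh)=\min_{(S_t)}\ \max_{0\le t\le n}f(S_t),\qquad
\Delta(G;\uh)=\max_{\Omega}\ \min_{(S,S')\in\partial\Omega}\max\{f(S),f(S')\}.
\]
Here $(S_t)$ ranges over chains from $\emptyset$ to $V$, and $\Omega$ over
monotone families with $\emptyset\in\Omega$ and $V\notin\Omega$.

For a non-empty induced subgraph $F\subseteq G$ and $i\in V(F)$, let $h_i^F$ be
$h_i$ plus the number of neighbors of $i$ outside $F$. Maximizing over all such
$F$, put
\[
\Gamma_*=\Gamma_*(G;\uh)=\max_{F\subseteq G}\Gamma(F;\uh^F).
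\]

\begin{thm}\label{thm:main}
For every $G$, every $\uh$ and every $\beta\ge0$,
\begin{equation}\label{eq:time}
\frac{1}{n2^n}\,e^{2\beta\Gamma_*}\ \le\ \tau_+(G;\uh)\ \le\
6\cdot4^n\,e^{2\beta\Gamma_*},
\end{equation}
and
\begin{equation}\label{eq:dual}
\Gamma(G;\uh)=\Delta(G;\uh).
\end{equation}
In particular $\tau_+(G;\uh)=\exp\{2\beta\Gamma_*+o(\beta)\}$ as
$\beta\to\infty$, and
\[
\Gamma_*=\max_{F\subseteq G}\Gamma(F;\uh^F)=\max_{F\subseteq G}\Delta(F;\uh^F).
\]
\end{thm}

The last sentence is the theorem of Montanari and Saberi. It follows from
(\ref{eq:time}) and from (\ref{eq:dual}) applied to each pair $(F,\uh^F)$. The
two numbered statements say somewhat more. The error in the exponent is $O(n)$,
uniformly in $\beta$ and $\uh$, and duality holds before maximizing over
subgraphs.

\section{Proofs}

\subsection{Theorem \ref{thm:main}}

We use two lemmas. The first says that the hitting time is controlled by the
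worst bottleneck. For a non-empty family $\Omega\subseteq2^V$ with
$V\notin\Omega$, not necessarily monotone, let
\[
\mu(\Omega)=\sum_{S\in\Omega}\mu(S),\qquad
c(\Omega)=\sum_{S\in\Omega,\ S'\notin\Omega}c(S,S')>0 .
\]

\begin{lemma}\label{lem:hitting}
Let $R$ be the maximum of $\mu(\Omega)/c(\Omega)$ over all such families. Then
$R/2\le\tau_+\le3\cdot2^nR$.
\end{lemma}

The second lemma supplies the bottleneck. For $A\subsetneq V$ define
\[
\Gamma_A=\min_{(S_t)}\ \max_{t\ge0}\,[f(S_t)-f(A)]\ \ge0,
\]
where $(S_t)$ ranges over chains from $A$ to $V$. If $F$ is induced by
$V\setminus A$, then for $S\subseteq V(F)$,
\[
f(A\cup S)-f(A)=\cut(S,V(F)\setminus S)-\cut(S,A)-|S|_h
=\cut(S,V(F)\setminus S)-|S|_{h^F}.
\]
Hence $\Gamma_A=\Gamma(F;\uh^F)$, and $\Gamma_*=\max_A\Gamma_A$.

\begin{lemma}\label{lem:family}
For every $A\subsetneq V$ there is a monotone family $\Omega\subseteq2^V$, with
$A\in\Omega$ and $V\notin\Omega$, such that
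\begin{equation}\label{eq:exit}
\max\{f(S),f(S')\}\ \ge\ \Gamma_A+f(S\cap A)
\qquad\text{for all }(S,S')\in\partial\Omega .
\end{equation}
\end{lemma}

Lemma \ref{lem:family} is proved in Section \ref{sec:family}, and Lemma
\ref{lem:hitting} in Appendix \ref{app:hitting}.

\begin{proof}[Proof of Theorem \ref{thm:main}, hitting time]
Let $\Omega$ be a family attaining $R$, and let $A$ be a member of least
energy, so that $\mu(\Omega)\le2^n\mu(A)$. An optimal chain from $A$ to $V$
leaves $\Omega$ at some step, and both ends of that step have energy at most
$f(A)+\Gamma_*$. By (\ref{eq:cond}), this step alone gives
$c(\Omega)\ge\frac12\mu(A)e^{-2\beta\Gamma_*}$. Therefore
$R\le2^{n+1}e^{2\beta\Gamma_*}$.

For the other direction, choose $A$ with $\Gamma_A=\Gamma_*$ and take $\Omega$
from Lemma \ref{lem:family}. Since $\Omega$ is monotone, the only jumps that
leave it are the pairs $(S,S')\in\partial\Omega$, of which there are at most
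$n2^{n-1}$. For each of them $S\cap A\in\Omega$, so (\ref{eq:cond}) and
(\ref{eq:exit}) give
\[
c(S,S')\le e^{-2\beta\Gamma_*}\mu(S\cap A)\le e^{-2\beta\Gamma_*}\mu(\Omega).
\]
Therefore $R\ge e^{2\beta\Gamma_*}/(n2^{n-1})$. Lemma \ref{lem:hitting} turns
these two bounds on $R$ into (\ref{eq:time}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, duality]
If $\emptyset\in\Omega$ and $V\notin\Omega$, then every chain from $\emptyset$
to $V$ has a step in $\partial\Omega$. This shows $\Delta\le\Gamma$. Lemma
\ref{lem:family} with $A=\emptyset$ shows $\Delta\ge\Gamma$, because
$f(\emptyset)=0$.
\end{proof}

\subsection{Lemma \ref{lem:family}}\label{sec:family}

\begin{proof}
If $\Gamma_A=0$, take $\Omega=2^A$. Otherwise let $k=f(A)+\Gamma_A$, and call a
set \emph{reachable} if it ends a chain from $A$ all of whose members have
energy less than $k$. Then $A$ is reachable and $V$ is not. Let $\Omega$
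consist of all subsets of reachable sets.

Fix $(S,S\cup\{i\})\in\partial\Omega$. Reachable sets contain $A$, so
$S\cup A\in\Omega$. Among the members of $\Omega$ that contain $S\cup A$, let
$U$ be one of least energy.

We claim that $U$ is reachable. As $U\in\Omega$, there is a chain
$A=S_0,\dots,S_r\supseteq U$ with all energies less than $k$. Each $S_t\cup U$
lies between $S\cup A$ and $S_r$, so $f(S_t\cup U)\ge f(U)$ by the choice of
$U$. Now (\ref{eq:sub}) gives
\[
f(S_t\cap U)\le f(S_t)<k .
\]
With repetitions removed, the sets $S_t\cap U$ form a chain from $A$ to $U$.
This proves the claim.

The set $U\cup\{i\}$ is not reachable, since it contains
$S\cup\{i\}\notin\Omega$. Hence $i\notin U$ and $f(U\cup\{i\})\ge k$. Using in
turn (\ref{eq:sub}), the choice of $U$, and (\ref{eq:sub}) again, we get
\begin{align*}
f(S\cup\{i\})&\ge f(U\cup\{i\})+f(S)-f(U)\\
&\ge \Gamma_A+f(A)+f(S)-f(S\cup A)\\
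&\ge \Gamma_A+f(S\cap A).\qedhere
\end{align*}
\end{proof}

\begin{remark}
The exponent does not depend on the precise update rule. Lemma
\ref{lem:hitting} holds for any irreducible reversible process on $2^V$, and
changing weights and rates by factors $e^{o(\beta)}$ changes $R$ by a factor
$e^{o(\beta)}$. So $\tau_+=\exp\{2\beta\Gamma_*+o(\beta)\}$ for every
reversible process obtained in this way, for instance the Metropolis dynamics.
\end{remark}

\appendix

\section{Hitting times and bottlenecks: proof of Lemma \ref{lem:hitting}}
\label{app:hitting}

\begin{proof}
Let $u(S)=\E^S\,T_+$ and $m=\max_Su(S)$. These are finite because the process
is irreducible, and $u(V)=0<m$. Conditioning on the first jump gives
$\sum_{S'}q(S,S')\,[u(S)-u(S')]=1$ for $S\ne V$. Multiply by $\mu(S)$ and sum
over a non-empty family $\Omega$ with $V\notin\Omega$. The terms with
$S'\in\Omega$ cancel by the symmetry of $c$, leaving
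\begin{equation}\label{eq:flux}
\sum_{S\in\Omega,\ S'\notin\Omega}c(S,S')\,[u(S)-u(S')]=\mu(\Omega).
\end{equation}
Every bracket is at most $m$, so $R\le m$. Next let $a<b$ be consecutive values
of $u$, and take $\Omega=\{S:u(S)\ge b\}$. Now every bracket in (\ref{eq:flux})
is at least $b-a$, so $b-a\le R$. There are fewer than $2^n$ such gaps and they
add up to $m$. Thus
\[
R\le m\le2^nR .
\]

It remains to compare $m$ with $\tau_+$. Markov's inequality gives
$\tau_+\le em\le3m$. For any $t>\tau_+$, the Markov property gives
$\prob^S\{T_+>jt\}\le e^{-j}$ for all $S$ and all integers $j\ge0$, whence
$m\le t\sum_{j\ge0}e^{-j}\le2t$. So $m/2\le\tau_+\le3m$, and the lemma follows.
\end{proof}

\end{document}
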